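\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\let\s\mathsf
\def\P{\mathbb P}
\def\E{\mathbb E}
\let\le\leqslant
\let\ge\geqslant

\title{Random triangles and hyperbolicity of graphs and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize hyperbolic groups by a property of the random walk that involves neither geodesics nor the word metric. A transient finitely generated group is hyperbolic if and only if three independent random paths, joining three arbitrary points in pairs, have a common vertex with probability bounded away from zero.

The criterion has a sharp gap. If this probability is at least $n^{-3+\varepsilon}$ for all triangles of large diameter $n$, then the group is hyperbolic or has polynomial growth of degree $3$ or $4$. The group $\mathbb Z^5$ shows that the exponent $3$ is optimal.
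\end{abstract}
\maketitle

\section{Introduction}

\subsection{Random walks on hyperbolic groups}
Kesten's theorem recognizes the amenability of a group from the return probabilities of a random walk. The search for a similar description of the hyperbolic groups of Gromov \cite{Gr87} is the problem that motivates the paper \cite{GP22} of V.~Gerasimov and L.~Potyagailo.

A necessary condition is due to A.~Ancona \cite{Anc}, see also \cite[Section 27]{Wo}. In a non-elementary hyperbolic group, a random path from $x$ to $z$ visits each given vertex of a geodesic $[x,z]$ with probability bounded away from zero. This is called the \emph{Ancona property}.

\subsection{The converse problem}
It is asked in \cite{GP22}, and conjectured in \cite{GP25}, that the Ancona property implies hyperbolicity. Two partial converses are proved in \cite{GP25}. In the first, the group is non-amenable, and the random path is required to meet a ball of fixed radius around each point of the geodesic with probability sufficiently close to $1$. In the second, the probability of missing a large ball must be exponentially small in its radius, at a prescribed rate.

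Both criteria compare random paths with word geodesics, and both need probabilities close to $1$. The criterion of the present paper compares random paths only with each other. Any positive lower bound for the probability is enough, and nothing is assumed about amenability.

This solves the characterization problem. It does not decide the conjecture of \cite{GP25} in its original form, since our hypothesis concerns three paths and the Ancona property concerns one.

\subsection{Random paths}
Let $X$ be an infinite connected graph. We identify it with its set of vertices and write $d$ for the graph distance.

\smallskip
\textbf{Definition 1.} A \emph{walk} on $X$ is a symmetric Markov kernel $p$ such that $p(x,y)=0$ when $d(x,y)>1$ and $p(x,y)\ge p_0$ when $d(x,y)=1$, for some $p_0>0$. We denote by $p_k$ the $k$-step probabilities. The walk is \emph{transient} if the Green function $G(x,y):=\sum_{k\ge0}p_k(x,y)$ is finite.

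\smallskip
A probability measure $\mu$ on a group $\Gamma$ is \emph{admissible} if it is symmetric and its support is a finite generating set. It defines the walk $p(x,y)=\mu(x^{-1}y)$ on the corresponding Cayley graph. By a theorem of Varopoulos, this walk is transient unless $\Gamma$ is virtually $\mathbb Z^k$ with $k\le2$; see \cite{Wo}. We call all other finitely generated groups \emph{transient}.

\smallskip
\textbf{Definition 2.} For a transient walk, the \emph{random path} $\omega_{xz}$ takes the value $(x=x_0,x_1,\dots,x_k=z)$, where $k\ge0$, with probability
\[
p(x_0,x_1)\cdots p(x_{k-1},x_k)/G(x,z).
\]
This is the notion used in \cite{GP25}. By symmetry, the reverse of $\omega_{xz}$ has the law of $\omega_{zx}$.

\smallskip
\textbf{Convention.} The letters $c,C$ denote positive constants that depend only on the walk and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

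\subsection{Random triangles}
A \emph{random triangle} with vertices $x,y,z$ consists of three independent random paths $\omega_{xy},\omega_{xz},\omega_{yz}$. A vertex visited by all three is a \emph{triple point}. Put
\begin{align*}
\tau(x,y,z)&:=\P(\text{the random triangle has a triple point}),\\
t(n)&:=\inf\{\tau(x,y,z): d(x,y),\,d(x,z),\,d(y,z)\le n\}.
\end{align*}
The function $t$ is non-increasing. On a tree it is identically $1$.

\subsection{The criterion for groups}
Our main application is the following.

\smallskip
\textsc{Theorem 2.} {\slshape Let $\mu$ be an admissible measure on a transient group $\Gamma$, and let $n\ge2$.
\begin{itemize}
\item[(a)] If $\Gamma$ is hyperbolic, then $t(n)\ge c$.
\item[(b)] If $\Gamma$ is virtually $\mathbb Z^3$, then $t(n)\to0$ and $t(n)\ge c/\log n$.
\item[(c)] If $\Gamma$ has polynomial growth of degree $4$, then
\[cn^{-2}\le t(n)\le Cn^{-2}\log n.\]
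\item[(d)] For every other group, $t(n)\le Cn^{-3}(\log n)^5$ for infinitely many $n$.
\end{itemize}
If $\Gamma$ has polynomial growth of degree $q\ge5$, then $t(n)\asymp n^{2-q}$. In particular the exponent $3$ in {\upshape(d)} cannot be increased.}

\smallskip
\textsc{Corollary.} {\slshape For an admissible measure on a transient group $\Gamma$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is hyperbolic;
\item[(ii)] $\inf_{x,y,z}\tau(x,y,z)>0$;
\item[(iii)] there is $C$ such that for all $x,y,z\in\Gamma$ some $m\in\Gamma$ satisfies
\[
G(x,y)\,G(x,z)\,G(y,z)\le C\,G(x,m)^2\,G(y,m)^2\,G(z,m)^2 .
\]
\end{itemize}}

Thus, as in Kesten's theorem, condition (ii) holds for one admissible measure if and only if it holds for all of them.

\subsection{The main result}
Most of the work lies in a statement about graphs, which uses no homogeneity. Consider the condition of superpolynomial decay

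\smallskip
$\s S:$\quad {\slshape $\sup_{x,y}p_k(x,y)=O(k^{-s})$ for every $s>0$.}

\smallskip\noindent
It holds for every walk with spectral radius less than $1$, and for every group that is not virtually nilpotent.

\smallskip
\textsc{Theorem 1.} {\slshape Suppose that a walk on $X$ satisfies $\s S$ and that $X$ is not hyperbolic. Then
\[
t(n)\le C\,\frac{(\log n)^5}{n^3}\qquad\text{for infinitely many }n.
\]}

The proof runs as follows. A polynomial lower bound for $t$ gives medians in the Green metric, up to logarithmic errors. If $X$ is not hyperbolic, these medians produce large squares with the $\ell^1$ metric. In such a square, a triple point forces one random path to run horizontally and another to run vertically until they meet. We choose the starting points so that each run has probability about $1/n$ at most. The meeting costs a third factor $1/n$, because two paths with the same target cannot both expect to keep their directions from a common vertex.

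\subsection{Sources of the method}
The Green metric was introduced by Blach\`ere and Brofferio \cite{BB}. Section 3 starts from a standard capacity estimate. The construction of squares in Section 4 is an approximate form of a known principle: a graph with medians is hyperbolic unless it contains large grids \cite{CCHO}. The critical role of dimension $3$ for triple intersections is classical \cite{DEKT,ET}; we prove the version that we need in Section 6.

\section{The Green metric}

\subsection{Defects}
Fix a transient walk with $\sup_xG(x,x)<\infty$. This bound is automatic for groups and under $\s S$. The probability that the walk from $x$ ever visits $y$ is $F(x,y)=G(x,y)/G(y,y)$. Since $F(x,z)\ge F(x,y)F(y,z)$, the formula
\[
\rho(x,y):=-\tfrac12\log\big(F(x,y)F(y,x)\big)=-\log\frac{G(x,y)}{\sqrt{G(x,x)G(y,y)}}
\]
defines a metric, the \emph{Green metric}. With $\lambda:=\log(1/p_0)$ we have
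\begin{equation}\label{basic}
\rho\le\lambda d,\qquad e^{-\rho}\le G\le Ce^{-\rho}.
\end{equation}
We denote by $B(x,r)$ the closed $\rho$-ball, and by
\[
(y|z)_x:=\tfrac12\big(\rho(x,y)+\rho(x,z)-\rho(y,z)\big)
\]
the Gromov product for $\rho$. The word \emph{diameter} always refers to $d$.

The \emph{defects} of a vertex $m$ with respect to a pair and to a triple are
\begin{align*}
\Delta_{xz}(m)&:=\rho(x,m)+\rho(m,z)-\rho(x,z),\\
D_{xyz}(m)&:=\Delta_{xy}(m)+\Delta_{xz}(m)+\Delta_{yz}(m).
\end{align*}
They determine the distances from $m$ to the three vertices:
\begin{equation}\label{pos}
\rho(x,m)=(y|z)_x+\tfrac12\big(\Delta_{xy}(m)+\Delta_{xz}(m)-\Delta_{yz}(m)\big).
\end{equation}
Cutting a path at its first visit to $m$ gives $\P(m\in\omega_{xz})=F(x,m)G(m,z)/G(x,z)$. Therefore
\begin{equation}\label{visit}
\P(m\in\omega_{xz})=e^{-\Delta_{xz}(m)},\qquad \P(m\text{ is a triple point})=e^{-D_{xyz}(m)}.
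\end{equation}

\subsection{Paths with a common target}
Fix $z$. Consider the Markov chain with transition probabilities
\begin{equation}\label{doob}
p(u,v)\,G(v,z)/G(u,z),
\end{equation}
which stops with probability $1/G(z,z)$ at each visit to $z$. Multiplying these probabilities along a path shows that its trajectory from $x$ has the law of $\omega_{xz}$. So the strong Markov property applies: if $\omega_{xz}$ is at $m$ at a stopping time, then its continuation has the law of $\omega_{mz}$.

\begin{prop}\label{mono}
Let $b\in X$, and let $\xi(m)=\frac12(\rho(m,b)-\rho(m,z))+\mathrm{const}$. For every $x\in X$ and $L\ge0$, the path $\omega_{xz}$ meets the set $\{\xi\le\xi(x)-L\}$ with probability at most $e^{-2L}$.
\end{prop}
\begin{proof}
The function $e^{-2\xi}$ is proportional to $G(\cdot,b)/G(\cdot,z)$. Since $\sum_vp(u,v)G(v,b)\le G(u,b)$, it is superharmonic for the chain (\ref{doob}). Apply the maximal inequality for non-negative supermartingales.
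\end{proof}

\section{Two Balls Lemma}

\subsection{Volume estimates}
In Sections 3--5 we assume $\s S$. Since $e^{-\rho(x,y)}\le\sum_{k\ge d(x,y)}p_k(x,y)$, we have
\begin{equation}\label{superlog}
\rho(x,y)/\log d(x,y)\to\infty\quad\text{uniformly as }d(x,y)\to\infty.
\end{equation}

\textbf{Lemma} (\textsf{Two Balls}). {\slshape For all $x,z\in X$ and $r,s\ge0$,}
\[
\#B(x,r)\le Ce^{\frac65r},\qquad \#\big(B(x,r)\cap B(z,s)\big)\le Ce^{\frac65(r+s-\rho(x,z))}.
\]
\begin{proof}
For a finite non-empty set $V$ and any vertex $u$, condition $\s S$ gives
\[
\sum_{v\in V}G(u,v)\le1+\sum_{k\ge1}\min\{1,\,Ck^{-6}\,\#V\}\le C(\#V)^{1/6}.
\]
Let $\pi$ be the probability that the walk from $x$ visits $V$. Suppose that $V\subset B(x,r)$. Stopping the walk on entering $V$, we get
\[
e^{-r}\,\#V\le\sum_{v\in V}G(x,v)\le C\pi\,(\#V)^{1/6}.
\]
Thus $(\#V)^{5/6}\le C\pi e^r$, and the first estimate follows from $\pi\le1$. If also $V\subset B(z,s)$, the same stopping gives $G(x,z)\ge\pi e^{-s}$. Hence $\pi\le Ce^{s-\rho(x,z)}$, which yields the second estimate.
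\end{proof}

\subsection{Triple points have small defect}
\begin{prop}\label{tail}
For all $x,y,z\in X$ and $L\ge0$, the random triangle has a triple point $m$ with $D_{xyz}(m)\ge L$ with probability at most $Ce^{-L/2}$.
\end{prop}
\begin{proof}
Divide the vertices into classes according to the integer parts $k_1,k_2,k_3$ of $\Delta_{yz},\Delta_{xz},\Delta_{xy}$. Put $k=k_1+k_2+k_3$. By (\ref{pos}), each of the distances to $x,y,z$ varies by at most $3/2$ on a class.

Suppose, for instance, that $k_1$ is the least of the three numbers. The class lies in a set $B(y,r)\cap B(z,s)$ with $r+s-\rho(y,z)\le k_1+4\le k/3+4$. By the Two Balls Lemma it has at most $Ce^{2k/5}$ elements. By (\ref{visit}), each of them is a triple point with probability at most $e^{-k}$. The probability in question is therefore at most
\[
\sum_{k\ge\max\{0,L-3\}}C(k+1)^2e^{-3k/5}\le Ce^{-L/2}.\qedhere
\]
\end{proof}

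\section{Medians and squares}

\subsection{Medians}
If $t(n)\le n^{-3}$ for infinitely many $n$, then Theorem 1 holds. Since $t$ is non-increasing, we may assume until the end of Section 5 that
\[
t(n)\ge cn^{-3}\qquad(n\ge1).
\]
Apply Proposition \ref{tail} with $L=\inf_mD_{xyz}(m)$. We obtain a constant $A$ with the following property.

\smallskip
$\s M:$\quad{\slshape For $n\ge2$ and every triple $x,y,z$ of diameter at most $n$, there is a vertex $m$ with $D_{xyz}(m)\le A\log n$.}

\smallskip\noindent
We call such a vertex a \emph{median} of the triple.

\begin{prop}\label{inter}
Let $n\ge2$, $d(x,z)\le n$ and $0\le s\le\rho(x,z)$. There is a vertex $m$ with $\Delta_{xz}(m)\le A\log n$ and $|\rho(x,m)-s|\le\lambda+A\log n$.
\end{prop}
\begin{proof}
Move a vertex $y$ along a $d$-geodesic from $x$ to $z$. The product $(y|z)_x$ passes from $0$ to $\rho(x,z)$ by steps of size at most $\lambda$. Choose $y$ with $|(y|z)_x-s|\le\lambda$. By (\ref{pos}), a median of $x,y,z$ has the required properties.
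\end{proof}

\begin{prop}\label{qi}
One has $d\le C(\rho+1)$.
\end{prop}
\begin{proof}
Let $\varphi(r):=\max\{2,\sup\{d(x,z):\rho(x,z)\le r\}\}$. By (\ref{superlog}) this is finite and $\log\varphi(r)=o(r)$. Proposition \ref{inter} with $s=\rho(x,z)/2$ gives
\[
\varphi(r)\le2\varphi\big(r/2+\lambda+2A\log\varphi(r)\big).
\]
For large $r$ this implies $\varphi(r)\le2\varphi(2r/3)$, so $\varphi(r)=O(r^2)$. Using the displayed inequality again, we find $r_0\ge100$ such that $\varphi(r)\le2\varphi(r/2+\sqrt r)$ for $r\ge2r_0$.

The function $\psi(r)=r-5\sqrt r$ satisfies $2\psi(r/2+\sqrt r)\le\psi(r)$. Choose $C$ so that $\varphi\le C\psi$ on $[r_0,2r_0]$. For $r\ge2r_0$ we have $r_0\le r/2+\sqrt r\le r-1$. By induction, $\varphi\le C\psi$ on $[r_0,\infty)$.
\end{proof}

\subsection{Confinement of a random path}
\begin{prop}\label{conf}
There is $A_1$ with the following property. If $n\ge2$ and $d(x,z)\le n$, then with probability at least $1/2$ every vertex $u$ of $\omega_{xz}$ satisfies $\Delta_{xz}(u)\le A_1\log n$.
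\end{prop}
\begin{proof}
Let $k\ge1$ be an integer and let $\Delta_{xz}(u)\le k$. By Proposition \ref{qi} the triple $x,u,z$ has diameter at most $C(n+k)$. So it has a median $m$ with $D_{xuz}(m)\le E:=C\log(n+k)$. As $(x|z)_u=\Delta_{xz}(u)/2$, formula (\ref{pos}) gives $\rho(u,m)\le(k+E)/2$.

The vertex $m$ lies in the set $\{\Delta_{xz}\le E\}$. This set is covered by the sets
\[
B(x,j+1)\cap B(z,\rho(x,z)+E-j),\qquad j\in\mathbb Z,\quad 0\le j\le\rho(x,z)+E.
\]
By the Two Balls Lemma it has at most $(n+k)^C$ elements. The estimate for one ball now gives
\[
\#\{u:\Delta_{xz}(u)\le k\}\le(n+k)^Ce^{3k/5}.
\]
By (\ref{visit}), the expected number of vertices of $\omega_{xz}$ with defect greater than $A_1\log n$ is at most
\[
\sum_{k>A_1\log n}(n+k)^Ce^{3k/5}e^{1-k}\le Cn^{C-A_1/5}.
\]
The constants do not depend on $A_1$. For large $A_1$ the bound is at most $1/2$ for all $n\ge2$.
\end{proof}

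\subsection{Existence of large squares}
We write $f\approx g$ if $|f-g|\le C\log n$. A sequence $(v_1,\dots,v_k)$ is \emph{aligned} if $\sum_i\rho(v_i,v_{i+1})\approx\rho(v_1,v_k)$.

A subsequence of an aligned sequence is aligned. An aligned sequence also stays aligned when a pair of consecutive terms is replaced by an aligned sequence with the same ends. We use these two rules a bounded number of times, so the errors remain $O(\log n)$.

\begin{prop}\label{square}
Suppose that $X$ is not hyperbolic. For infinitely many $n$ there are a number $N\asymp n$ and a quadruple $o,a,b,z$ of diameter at most $Cn$ such that
\[
\rho(o,a)\approx\rho(o,b)\approx\rho(a,z)\approx\rho(b,z)\approx N,\qquad\rho(a,b)\approx\rho(o,z)\approx2N.
\]
\end{prop}
\begin{proof}
We use the fact that a geodesic space is hyperbolic if all its asymptotic cones, with arbitrary base points, are $\mathbb R$-trees; see \cite{FS}.

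Let $\delta(n)$ be the supremum of
\[
\min\{(u_1|u_2)_{u_0},(u_2|u_3)_{u_0}\}-(u_1|u_3)_{u_0}
\]
over the quadruples of diameter at most $n$. Suppose that $\delta(n)=o(n)$. On each asymptotic cone of $(X,d)$, the limit of $\rho$ is then a $0$-hyperbolic metric. By (\ref{basic}) and Proposition \ref{qi} it is bi-Lipschitz equivalent to the limit of $d$. A $0$-hyperbolic space embeds in an $\mathbb R$-tree, so the cone contains no topological circle. Being geodesic, the cone is an $\mathbb R$-tree. Thus $X$ is hyperbolic, contrary to the assumption.

Hence, for infinitely many $n$, some quadruple of diameter at most $n$ satisfies
\[
(u_1|u_3)_{u_0}\le T-cn,\qquad T:=\min\{(u_1|u_2)_{u_0},(u_2|u_3)_{u_0}\}.
\]
All the points constructed below lie at $\rho$-distance $O(n)$ from $u_0$. By Proposition \ref{qi} they form a set of diameter $O(n)$, so the errors in $\s M$ and in Proposition \ref{inter} are $O(\log n)$.

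Let $m$ be a median of $u_0,u_1,u_2$. By (\ref{pos}), $\rho(u_0,m)\ge T-C\log n$. Proposition \ref{inter} gives a vertex $a$ with $\rho(u_0,a)\approx T$ and $(u_0,a,m)$ aligned. Then $(u_0,a,u_1)$ and $(u_0,a,u_2)$ are aligned. In the same way we find $b$ with $\rho(u_0,b)\approx T$ such that $(u_0,b,u_2)$ and $(u_0,b,u_3)$ are aligned. Put $N:=\rho(a,b)/2$. We have
\begin{align*}
\rho(u_1,u_3)&\le\rho(u_1,a)+2N+\rho(b,u_3)\\
&\approx\rho(u_0,u_1)+\rho(u_0,u_3)-2T+2N.
\end{align*}
Thus $N\ge T-(u_1|u_3)_{u_0}-C\log n$, and $N\asymp n$ for large $n$.

Let $o$ be a median of $u_0,a,b$, and let $z$ be a median of $u_2,a,b$. We have $\rho(u_0,a)\approx\rho(u_0,b)$ and $\rho(u_2,a)\approx\rho(u_2,b)$. So (\ref{pos}) shows that the four distances from $o,z$ to $a,b$ are $\approx N$. Finally $(u_0,o,a,z,u_2)$ is aligned, whence $\rho(o,z)\approx2N$.
\end{proof}

\section{Proof of Theorem 1}

\subsection{Coordinates on a square}
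Fix a large $n$ and a square $o,a,b,z$ from Proposition \ref{square}. Define two functions on $X$:
\[
\xi(m):=\tfrac12\big(\rho(m,b)-\rho(m,z)+N\big),\qquad\eta(m):=\tfrac12\big(\rho(m,a)-\rho(m,z)+N\big).
\]
Up to logarithmic errors, the vertices $o,a,b,z$ have coordinates $(\xi,\eta)=(0,0)$, $(N,0)$, $(0,N)$, $(N,N)$.

\begin{center}
\begin{picture}(120,112)(-10,-14)
\put(0,0){\line(1,0){90}}\put(0,0){\line(0,1){90}}
\put(90,0){\line(0,1){90}}\put(0,90){\line(1,0){90}}
\put(0,35){\vector(1,0){40}}\put(43,0){\vector(0,1){32}}
\put(0,35){\circle*{3}}\put(43,0){\circle*{3}}\put(43,35){\circle*{3}}
\put(-9,-8){$o$}\put(93,-8){$a$}\put(-9,90){$b$}\put(93,90){$z$}
\put(-11,33){$x$}\put(40,-11){$y$}\put(47,38){$m$}
\end{picture}
\end{center}

By Proposition \ref{conf} there is a constant $A_2$ such that, with probability at least $1/2$, the path $\omega_{ob}$ stays in $\{\Delta_{ob}\le A_2\log n\}$, and likewise for $\omega_{oa}$. For $r,s\in[0,N]$ put
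\begin{align*}
U(s)&:=\{x:\Delta_{ob}(x)\le A_2\log n,\ \ s\le\rho(o,x)\le s+\lambda\},\\
V(r)&:=\{y:\Delta_{oa}(y)\le A_2\log n,\ \ r\le\rho(o,y)\le r+\lambda\}.
\end{align*}
These sets are finite by the Two Balls Lemma.

\begin{prop}\label{coord}
Let $x\in U(s)$, $y\in V(r)$ and $D_{xyz}(m)\le20\log n$. Then the coordinates of $x$, $y$ and $m$ are $(0,s)$, $(r,0)$ and $(r,s)$ respectively, with errors at most $C\log n$.
\end{prop}
\begin{proof}
The sequences $(o,x,b,z)$, $(o,y,a,z)$ and $(b,x,o,y,a)$ are aligned. Hence
\[
\rho(x,z)\approx2N-s,\qquad\rho(x,b)\approx N-s,\qquad\rho(x,a)\approx N+s.
\]
This gives the coordinates of $x$. The case of $y$ is symmetric.

We also have $\rho(x,y)\approx r+s$. By (\ref{pos}),
\[
\rho(m,x)\approx r,\qquad\rho(m,y)\approx s,\qquad\rho(m,z)\approx2N-r-s.
\]
The sequence $(b,x,m,y,a)$ is aligned, so $\rho(m,b)\approx N-s+r$ and $\rho(m,a)\approx N-r+s$. Therefore $\xi(m)\approx r$ and $\eta(m)\approx s$.
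\end{proof}

\subsection{Cells}
Choose a constant $K\ge5$ such that $L:=K\log n$ bounds the errors in Proposition \ref{coord}. Put
\[
M:=\lfloor N/(6L)\rfloor\asymp n/\log n,\qquad\varepsilon:=n^{-10}.
\]
For integers $0\le i,j\le M+1$ define the pairwise disjoint \emph{cells}
\[
Q_{ij}:=\{m\in X:|\xi(m)-3Li|\le L,\ \ |\eta(m)-3Lj|\le L\}.
\]
Then $U_j:=U(3Lj)\subset Q_{0j}$ and $V_i:=V(3Li)\subset Q_{i0}$.

To pass from a cell to a cell with smaller first index, a path must decrease $\xi$ by at least $L$. The same holds for the second index and $\eta$. Since $e^{-2L}\le\varepsilon$, Proposition \ref{mono} gives the following.

\smallskip
$(*)$\quad{\slshape For $m\in Q_{ij}$, the path $\omega_{mz}$ meets a cell with first index less than $i$ with probability at most $\varepsilon$. The same is true for the cells with second index less than $j$.}

\smallskip
For $m\in Q_{ij}$ define the probabilities of a horizontal and of a vertical advance:
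\[
\s h(m):=\P\Big(\omega_{mz}\text{ meets }\bigcup_{i'>i}Q_{i'j}\Big),\qquad
\s v(m):=\P\Big(\omega_{mz}\text{ meets }\bigcup_{j'>j}Q_{ij'}\Big).
\]
If a path meets both unions, then one of the two indices decreases after its first visit to one of them. By $(*)$ and the strong Markov property, this has probability at most $2\varepsilon$. Thus
\begin{equation}\label{excl}
\s h(m)+\s v(m)\le1+2\varepsilon.
\end{equation}

\subsection{Choice of the starting points}
A path from $o$ to $z$ climbs the whole left side of the square with probability at least a power of $1/n$. So it cannot be likely to turn right at every level.

\begin{prop}\label{turn}
There are a number $\theta\le C(\log n)/M$, sets $I,J\subset\{1,\dots,M\}$ with at least $M/2$ elements each, and vertices $x_j\in U_j$ $(j\in J)$, $y_i\in V_i$ $(i\in I)$ such that
\[
\s h(x_j)\le\theta,\qquad\s v(y_i)\le\theta.
\]
\end{prop}
\begin{proof}
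Let $\pi$ be the probability that $\omega_{oz}$ has successive visits to $U_1,\dots,U_{M+1}$, in this order.

By (\ref{visit}), the path $\omega_{oz}$ visits $b$ with probability $e^{-\Delta_{oz}(b)}\ge n^{-C}$. Given this event, its part up to the last visit to $b$ has the law of $\omega_{ob}$. With probability at least $1/2$ this part stays in $\{\Delta_{ob}\le A_2\log n\}$. Its steps have $\rho$-length at most $\lambda$, and $3L(M+1)\le\rho(o,b)$ for large $n$. So, for each $j\le M+1$, its first vertex with $\rho(o,\cdot)\ge3Lj$ lies in $U_j$. Hence $\pi\ge\frac12n^{-C}$, and the sets $U_j$ are non-empty.

Let $x_j$ minimize $\s h$ on $U_j$. By (\ref{excl}), a path to $z$ from any vertex of $U_j$ meets $U_{j+1}$ with probability at most $1+2\varepsilon-\s h(x_j)$. The strong Markov property gives
\[
\pi\le\prod_{j=1}^M\big(1+2\varepsilon-\s h(x_j)\big)\le\exp\Big(2M\varepsilon-\sum_{j=1}^M\s h(x_j)\Big).
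\]
Therefore $\sum_{j=1}^M\s h(x_j)\le C\log n$. At least half of the terms do not exceed twice their average. This gives $J$, and $I$ is obtained symmetrically.
\end{proof}

\subsection{The cost of a meeting}
Put
\[
Q'_{ij}:=\{m\in Q_{ij}:\s h(m)\le\tfrac23\},\qquad Q''_{ij}:=\{m\in Q_{ij}:\s v(m)\le\tfrac23\}.
\]
By (\ref{excl}) we have $Q_{ij}=Q'_{ij}\cup Q''_{ij}$.

\begin{prop}\label{meet}
For every $j$ and $x\in Q_{0j}$,
\[
\sum_{i=1}^M\P(\omega_{xz}\text{ meets }Q'_{ij})\le3\s h(x)+M^2\varepsilon.
\]
Similarly, for every $i$ and $y\in Q_{i0}$,
\[
\sum_{j=1}^M\P(\omega_{yz}\text{ meets }Q''_{ij})\le3\s v(y)+M^2\varepsilon.
\]
\end{prop}
\begin{proof}
We prove the first inequality. Let $T_1$ be the time of the first visit of $\omega_{xz}$ to $\bigcup_{i=1}^MQ'_{ij}$. If $T_k<\infty$, let $i_k$ be the first index of the cell visited at time $T_k$. Let $T_{k+1}$ be the first later time at which the path is in some $Q'_{ij}$ with $i_k<i\le M$.

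We have $\P(T_1<\infty)\le\s h(x)$. By the definition of $Q'_{ij}$,
\[
\P(T_{k+1}<\infty)\le\tfrac23\,\P(T_k<\infty).
\]
So the expected number of finite times $T_k$ is at most $3\s h(x)$.

Call the path \emph{bad} if, after some $T_k$, it meets a cell with first index less than $i_k$. At most $M$ of the times are finite, so by $(*)$ the path is bad with probability at most $M\varepsilon$.

Suppose that the path is not bad and is in $Q'_{ij}$ at time $T$, where $1\le i\le M$. Take the last $k$ with $T_k\le T$. Then $i\ge i_k$, and $i>i_k$ would give $T_{k+1}\le T$. Hence $i=i_k$. Thus the number of sets $Q'_{ij}$ met by the path equals the number of finite times $T_k$. For a bad path it is at most $M$. Taking expectations completes the proof.
\end{proof}

\subsection{End of the proof}
Let $i\in I$ and $j\in J$, and consider the random triangle with vertices $x_j,y_i,z$. By Proposition \ref{tail}, it has a triple point of defect at least $20\log n$ with probability at most $C\varepsilon$. By Proposition \ref{coord}, every other triple point lies in $Q_{ij}=Q'_{ij}\cup Q''_{ij}$.

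The paths $\omega_{x_jz}$ and $\omega_{y_iz}$ are independent. By Proposition \ref{turn}, each of them meets $Q_{ij}$ with probability at most $\theta$. Therefore
\[
\tau(x_j,y_i,z)\le C\varepsilon+\theta\,\P(\omega_{x_jz}\text{ meets }Q'_{ij})+\theta\,\P(\omega_{y_iz}\text{ meets }Q''_{ij}).
\]
Summing and applying Proposition \ref{meet}, we obtain
\[
\sum_{i\in I,\ j\in J}\tau(x_j,y_i,z)\le CM^2\varepsilon+2M\theta\,(3\theta+M^2\varepsilon).
\]
The sum has at least $M^2/4$ terms. So one of them is at most
\[
\frac{C\theta^2}M+Cn^{-8}\le C\,\frac{(\log n)^5}{n^3}.
\]
By Proposition \ref{qi} the corresponding triple has diameter at most $C_0n$, for a fixed integer $C_0$. Thus $t(C_0n)\le Cn^{-3}(\log n)^5$ for infinitely many $n$. This proves Theorem 1.\qed

\section{Random triangles in groups}

\subsection{Known estimates}
Let $\mu$ be an admissible measure on a transient group $\Gamma$ with neutral element $e$. We use three published results.

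\smallskip
(1) If $\Gamma$ is not virtually nilpotent, then $\s S$ holds. Indeed, the growth of $\Gamma$ eventually exceeds every polynomial \cite{Gr81,DW}, and Varopoulos' estimate turns this into the decay of $p_k$; see \cite[Section 14]{Wo}.

(2) If $\Gamma$ is virtually nilpotent, then its $d$-balls of radius $r\ge1$ have $\asymp r^q$ elements for an integer $q\ge3$. One has $q=3$ exactly when $\Gamma$ is virtually $\mathbb Z^3$; see \cite[Section 3]{Wo}. The bounded harmonic functions are constant, and
\begin{equation}\label{green}
G(x,y)\asymp(1+d(x,y))^{2-q}.
\end{equation}
These two facts follow from the Harnack inequality and the Gaussian estimates of \cite{HS}.

(3) If $\Gamma$ is hyperbolic, then it is non-elementary, and $\Delta_{xz}(y)\le C$ whenever $y$ lies on a $d$-geodesic from $x$ to $z$ \cite{Anc}, \cite[Section 27]{Wo}.

\subsection{Polynomial growth}
Suppose that $\Gamma$ has polynomial growth of degree $q\ge3$. Label a triple so that $d(x,z)$ is its largest distance. The vertex $y$ is a triple point as soon as it lies on $\omega_{xz}$. By (\ref{visit}) and (\ref{green}), this has probability at least $c(1+d(y,z))^{2-q}$. Exchanging $x$ and $z$ if necessary, we get
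\begin{equation}\label{low}
\tau(x,y,z)\ge c(1+r)^{2-q},
\end{equation}
where $r$ is the least of the three distances. In particular $t(n)\ge cn^{2-q}$.

For the upper bound take $x,y,z$ on a $d$-geodesic, with $d(x,y)=d(y,z)=n$ and $d(x,z)=2n$. Let $r$ be the $d$-distance from a vertex $m$ to the nearest of these points. The other two distances are at least $\max\{r,n/2\}$. Hence
\begin{equation}\label{point}
e^{-D_{xyz}(m)}\le C\left(\frac{n^3}{(1+r)^2(n+r)^4}\right)^{q-2}.
\end{equation}
Summing over dyadic ranges of $r$ gives
\begin{equation}\label{sum}
\tau(x,y,z)\le\sum_me^{-D_{xyz}(m)}\le Cn^{2-q}\sum_{1\le2^k\le n}2^{k(4-q)}+Cn^{6-2q}.
\end{equation}
Since $t$ is non-increasing, we conclude that $t(n)\le Cn^{-2}\log n$ for $q=4$, and $t(n)\le Cn^{2-q}$ for $q\ge5$.

\subsection{Cubic growth}
Now let $q=3$. Formula (\ref{sum}) shows only that the expected number of triple points is bounded. We will see that triple points come in large clusters, so that they are unlikely to occur at all. By (\ref{green}),
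\begin{equation}\label{cube}
\sum_{v:\ d(u,v)\le r}G(u,v)^3\asymp\log r\qquad(r\ge2).
\end{equation}

\textbf{Lemma.} {\slshape Let $R,R'$ be the sets visited by two independent infinite trajectories of the walk started at $e$. Then $\sum_{v\in R\cap R'}G(e,v)=\infty$ almost surely.}
\begin{proof}
Write $g(v)=G(e,v)$. Let $Z$ be the sum in question, and $Z_r$ its part over $d(e,v)\le r$. By (\ref{cube}), $\E Z_r\ge c\log r$. Also $\P(v,w\in R)\le(g(v)+g(w))G(v,w)$. With $v,w$ ranging over the $d$-ball of radius $r$, we get
\begin{align*}
\E Z_r^2&\le4\sum_{v,w}g(v)^3g(w)G(v,w)^2\\
&\le4\sum_{v,w}g(v)^3\big(g(w)^3+G(v,w)^3\big)\le C(\log r)^2.
\end{align*}
The Paley--Zygmund inequality gives $\P(Z\ge c\log r)\ge c$ for all $r\ge2$. Thus $\P(Z=\infty)>0$.

Let $f(u,u')$ be the probability that $\sum_{v\in R\cap R'}g(v)=\infty$ when the trajectories start at $u$ and $u'$. This event is unchanged by deleting an initial part of either trajectory. So $f$ is bounded and harmonic in each variable, and hence constant. By L\'evy's zero-one law the constant is $0$ or $1$. It is positive, so it is $1$.
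\end{proof}

\begin{prop}\label{cubic}
If $q=3$, then $t(n)\to0$, and $t(n)\ge c/\log n$ for $n\ge2$.
\end{prop}
\begin{proof}
Fix $H>1$. By the Lemma there is $k$ such that the sets $R,R'$ visited by two independent $k$-step trajectories from $e$ satisfy
\[
\P\Big(\sum_{v\in R\cap R'}G(e,v)<H\Big)\le\frac1H.
\]
The constants below do not depend on $H$ or $k$. Take $x,y,z$ as in (\ref{sum}), and let $W$ be the set of vertices at $d$-distance greater than $2k$ from all three. By (\ref{point}), there is a triple point outside $W$ with probability at most $Ck^3/n$.

Suppose that $m\in W$ lies on both $\omega_{xz}$ and $\omega_{yz}$. Let $R_m,R'_m$ be the sets visited by the $k$-step parts of these paths that begin at their first visits to $m$. Call $m$ \emph{rich} if
\[
\sum_{v\in R_m\cap R'_m}G(m,v)\ge H.
\]
Given that both paths visit $m$, the two parts are independent. By (\ref{doob}), each has density $G(v,z)/G(m,z)$ with respect to the unconditioned walk, where $v$ is its endpoint. This density is at most $C$, by (\ref{green}) and the definition of $W$. So $m$ is a triple point and is not rich with probability at most $Ce^{-D_{xyz}(m)}/H$. By (\ref{sum}), such a vertex exists with probability at most $C/H$.

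Now condition on $\omega_{xz}$ and $\omega_{yz}$, and stop $\omega_{xy}$ at its first visit to a rich vertex $m$. By (\ref{visit}) and (\ref{green}), its continuation visits each $v\in R_m\cap R'_m$ with probability at least $cG(m,v)$. Each such visit gives a triple point. Thus
\[
cH\,\P(\omega_{xy}\text{ visits a rich vertex})\le\E\,\#\{\text{triple points}\}\le C.
\]
Altogether $t(2n)\le C/H+Ck^3/n$. Letting $n\to\infty$ and then $H\to\infty$ proves the first assertion.

For the second, take any triple, and let $r=d(y,z)$ be its least distance. By (\ref{low}) we may assume that $r\ge100$. Let $W$ now be the $d$-ball of radius $r/10$ around a middle vertex of a geodesic from $y$ to $z$. For $m\in W$ we have $d(m,y)\asymp d(m,z)\asymp r$ and $d(x,m)\asymp d(x,y)\asymp d(x,z)$. So each side $\omega$ of the random triangle satisfies
\[
\P(m\in\omega)\asymp1/r,\qquad\P(m,m'\in\omega)\le CG(m,m')/r\qquad(m,m'\in W).
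\]
Let $Z$ be the number of triple points in $W$. Then $\E Z\ge c$, and $\E Z^2\le C\log r$ by (\ref{cube}). Hence $\tau(x,y,z)\ge(\E Z)^2/\E Z^2\ge c/\log r$.
\end{proof}

\subsection{End of the proof of Theorem 2}
Suppose that $\Gamma$ is hyperbolic. For any $x,y,z$, some vertex $m$ lies at uniformly bounded $d$-distance from the three sides of a geodesic triangle with these vertices. By (3) of Subsection 6.1 and (\ref{basic}), $D_{xyz}(m)\le C$. Now (\ref{visit}) gives (a).

Part (b) is Proposition \ref{cubic}. Subsection 6.2 proves (c) and the estimate for $q\ge5$, hence also (d) for virtually nilpotent groups. Every remaining group satisfies $\s S$ and is not hyperbolic, so (d) follows from Theorem 1. This proves Theorem 2.\qed

\smallskip
It remains to deduce the Corollary. Condition (iii) says that $\inf_mD_{xyz}(m)$ is uniformly bounded, and we have just seen that this follows from (i). By (\ref{visit}), (iii) implies (ii). If $\Gamma$ is not hyperbolic, then $t(n)\to0$ by (b), (c) and (d). So (ii) implies (i).\qed

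\end{document}
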